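# Hirota bilinear forms with a repeated nonlinear factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equations $P(D)\{f\cdot f\}=0$ with $P=Q^mR$, where $Q$ is irreducible and nonlinear and $m\ge2$. The degrees of $Q$ and $R$ and the number of variables are arbitrary. We prove that the three-soliton condition holds on $Q=0$ in only two cases. In suitable linear coordinates, either $Q=Y-X^3$ and $m$ is odd, or $P=(\alpha X^2+\beta Y^2)(XY-1)^2(XY-3)$. In the first case the four-soliton condition fails, and in the second there are $N$-soliton solutions for every $N$. In particular, no nonlinear factor of multiplicity at least three carries four-soliton solutions with free parameters.

## 1 Introduction

Hirota's method [1] reduces the construction of multisoliton solutions to algebraic identities. Let $P$ be a nonzero even polynomial on $\mathbb C^d$ with $P(0)=0$. One looks for solutions of $P(D)\{f\cdot f\}=0$ in the form
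$$f=\sum_{I\subseteq\{1,\dots,N\}}\ \prod_{i<j\in I}A_{ij}\prod_{i\in I}e^{p_i\cdot\mathbf x+\delta_i},\qquad A_{ij}=A(p_i,p_j),\qquad A(p,s)=-\frac{P(p-s)}{P(p+s)}.\tag{1.1}$$
Put
$$S_N[P]=\sum_{\sigma\in\{\pm1\}^N}P\Big(\sum_i\sigma_ip_i\Big)\prod_{i<j}\sigma_i\sigma_jP(\sigma_ip_i-\sigma_jp_j).$$
If $P(p_i\pm p_j)\ne0$, then (1.1) is a solution for all $\delta_i$ exactly when these sums vanish for every subfamily of the momenta $p_i$ [1].

**Definition 1.1.** Let $Q$ be an irreducible factor of $P$ and $W=\{Q=0\}$. The *$N$-soliton condition* ($N$SC) holds on $W$ if $S_N[P]$ vanishes on $W^N$.

The first restrictive condition is the 3SC. Hietarinta [3] imposed it on all of $\{P=0\}$ to search for integrable equations. Gürses and Pekcan [4] obtained equations of arbitrarily high order by repeating a factor. They proved that
$$D_x(D_x^3+\alpha_1D_t+\alpha_2D_y)^{2k+1}\{f\cdot f\}=0\tag{1.2}$$
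satisfies the 3SC on its cubic component, and conjectured that the 4SC fails for $k\ge1$.

Shi [5] proved this conjecture, classified the solutions of the 3SC on even quadrics, and observed that the hyperbola $XY=1$ can carry all $N$SC with multiplicity two [5, Remark 9.12]. The paper [6] treats cones, polynomial graphs and the irreducible varieties of Hietarinta's list, with an arbitrary cofactor. In these classifications the component is prescribed. For a general component, [6] gives necessary conditions, and it leaves open translated hyperbolas and curves with a branch asymptotic to a cubic graph. Finally, [7, Theorem 1.7(b)] excludes repeated factors when $d=2$, $P$ has no linear factor, and the 3SC holds on all of $\{P=0\}$.

Here we determine all repeated nonlinear factors that carry the 3SC.

**Theorem 1.2.** *Let $P=Q^mR$, where $Q$ is irreducible, $\deg Q\ge2$, $Q\nmid R$ and $m\ge2$. The 3SC holds on $W=\{Q=0\}$ if and only if, after rescaling $Q$, one of the following holds with independent linear forms $X,Y$:*

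**(I)** *$Q=Y-X^3$, $m$ is odd, and $QR$ satisfies the 3SC on $W$;*

**(II)** *$Q=XY-1$ and $P=(\alpha X^2+\beta Y^2)(XY-1)^2(XY-3)$, with $(\alpha,\beta)\ne(0,0)$.*

*In case (I) the 4SC fails on $W$. In case (II) the $N$SC holds on $W$ for every $N$.*

The new content is that no other repeated nonlinear factor occurs, in any degree or dimension. The main step is Proposition 2.3. Its closest antecedent is the argument of [7], which constrains a repeated component by colliding two momenta and passing to infinity, and then compares extremal weights. There, triples from different components are used to exclude translates and dilates of $W$. Our expansion allows the cofactor to vanish on such curves.

The statements we need about prescribed components overlap with [5, 6], as indicated below. Some proofs in those papers are computer-assisted. We give proofs by hand, so Theorem 1.2 does not depend on them.

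Section 2 treats two variables and Section 3 any number of variables. In Section 4 we construct the soliton solutions and list the cofactors in case (I). One exceptional case is excluded in the Appendix.

## 2 Hirota bilinear forms in two variables

In Sections 2 and 3 we assume that $P=Q^mR$ is as in Theorem 1.2 and satisfies the 3SC on $W$.

Since $W$ is not a hyperplane, the maps $(p,q)\mapsto p\pm q$ on $W^2$ have dense image. Hence $A$ is a nonzero rational function on $W^2$, and the $N$SC reads
$$\sum_\sigma P\Big(\sum_i\sigma_ip_i\Big)\prod_{i<j,\ \sigma_i=\sigma_j}A_{ij}=0.\tag{2.1}$$
For $N=3$ this is
$$A_{12}A_{13}A_{23}P(p_1+p_2+p_3)+\sum_{\rm cyclic}A_{23}P(p_2+p_3-p_1)=0,\tag{2.2}$$
or, for $p,q,r\in W$,
$$\frac{A(p,q)P(q-r+p)+A(p,r)P(q-r-p)}{P(q-r)}=\frac{A(p,q)A(p,r)P(q+r+p)+P(q+r-p)}{P(q+r)}.\tag{2.3}$$

### 2.1 Two limits of the soliton conditions

Both lemmas of this subsection are in [6]. Given weights for the variables, the *top part* $P_0$ of $P$ is the sum of its monomials of highest weight.

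**Lemma 2.1.** *In any dimension, if $S_N[P]$ vanishes on $W^N$, then $S_N[P_0]$ vanishes on $\{Q_0=0\}^N$.*

**Proof.** After a weighted rescaling of the variables and a normalization, $P$ and $Q$ tend to $P_0$ and $Q_0$. By Hurwitz's theorem every zero of $Q_0$ is a limit of zeros of the rescaled $Q$. ∎

For the rest of this section $d=2$. Let $\nu$ be the order of $P$ at the origin, and let $n_j\ge0$ be the multiplicity in $P$ of the dilated curve $jW$. The number $\mu=\nu-2n_2$ is even.

**Lemma 2.2.** *The order of $A$ along the diagonal of $W^2$ is $\mu$. Either $\mu=m+1$ or $\mu=m-n_3$.*

**Proof.** Let $p_i=p(z_i)$, where $z$ is a local parameter at a general point of $W$, and put $z_{ij}=z_i-z_j$. At this point the curvature is nonzero, and the tangent direction is not in the tangent cone of $P$ at $0$. Up to nonzero constants, the lowest terms of
$$P(p_1-p_2),\quad P(p_1+p_2),\quad P(p_2+p_3-p_1),\quad P(p_1+p_2+p_3)$$
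are therefore $z_{12}^\nu$, $z_{12}^{2n_2}$, $(z_{12}z_{13})^m$ and $(z_{12}^2+z_{23}^2+z_{31}^2)^{n_3}$.

The cyclic sum in (2.2) begins with a multiple of
$$(z_{12}z_{23}z_{31})^m\big(z_{12}^{\mu-m}+z_{23}^{\mu-m}+z_{31}^{\mu-m}\big).$$
Taking the differences $1,1,-2$ shows that this vanishes identically only for $\mu=m+1$. Otherwise a comparison of orders gives $\mu+2m=3\mu+2n_3$. ∎

### 2.2 The dispersion curve of a repeated factor

**Proposition 2.3.** *Choose linear coordinates $(x,y)$ so that the direction of the $y$-axis is a point at infinity of $W$.*

*(i) The curve $W$ is a graph $y=y_0+g(x)$, where $y_0$ is a constant and $g$ is an odd rational function.*

*(ii) Suppose that $y_0\neq0$ and that $g\sim x^n$ as $x\to\infty$, with $n\ge3$. Then $y-x^n$ has even multiplicity in the top part of $P$ for the weights $(1,n)$.*

**Proof.** We send $q$ and $r$ to infinity at a finite distance from each other.

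*Step 1: growth along a branch.* Take a branch $(\xi(t),t)$ of $W$, where $t\to+\infty$ and $\xi=o(t)$ is a convergent Puiseux series. Then $\xi'\to0$ and $\xi''=o(1/t)$. For $\lambda=1,2$ write
$$P(\lambda\xi(t)+u,\lambda t)=t^{M_\lambda}\Pi_\lambda(u,t),\qquad \Pi_\lambda(u,\infty)\not\equiv0.$$
Here $\Pi_\lambda$ is a polynomial in $u$ whose coefficients are power series in a fractional power of $1/t$. We claim that
$$\kappa:=\tfrac12M_2-2M_1\ne0.$$
If $\xi$ is bounded, then $M_1=M_2=\deg_yP>0$, and the claim holds.

Otherwise $\xi\sim ct^\varrho$ with $0<\varrho<1$. For the weights $(\varrho,1)$, let $M$ be the weight of $P_0$, and let $m_0\ge1$ be the multiplicity of the root $c$ of $P_0(x,1)$. Clearly $M_2\le M$. The derivative $\partial_x^{m_0}P(\xi(t),t)$ has exact order $t^{M-m_0\varrho}$, so $M_1\ge M-m_0\varrho$.

Apart from a power of $x$, $P_0(x,1)$ is a polynomial in $x^k$, where $k\ge2$ is the denominator of $\varrho$. Its degree is thus at least $2m_0$, whence $M\ge2m_0\varrho$. It follows that $M_1\ge M/2$ and $\kappa<0$.

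*Step 2: separation of variables.* Fix $v\in\mathbb C$, and let $q,r$ be the points of the branch with $y=t\pm v/2$. Then
$$q-r\to(0,v),\qquad q+r=\big(2\xi(t)+o(1/t),\,2t\big).$$
For a general $p=(a,b)\in W$ put $u=a-b\xi'(t)$ and $\phi(u,t)=-\Pi_1(-u,t)/\Pi_1(u,t)$. A bounded shift of $t$ changes $\xi'$ and $\Pi_\lambda$ by $o(1/t)$. Hence both $A(p,q)$ and $A(p,r)$ have the form
$$\phi(u,t)\Big(1-\frac{2M_1b}t+o(1/t)\Big),$$
and
$$P(q+r\pm p)=t^{M_2}\,\Pi_2(\pm u,t)\Big(1\pm\frac{M_2b}{2t}+o(1/t)\Big).$$

Let $G(p)$ and $H(p)$ be the left and right numerators in (2.3), each divided by $A(p,q)$. Then
$$G(p)\to E(p,v):=P(a,b+v)+P(a,b-v),$$
$$t^{-M_2}H(p)=\Theta_+(u,t)+\frac{\kappa b}t\,\Theta_-(u,t)+o(1/t),$$
where $\Theta_\pm=\phi\,\Pi_2(u,t)\pm\phi^{-1}\Pi_2(-u,t)$. Since $\phi(-u,t)=1/\phi(u,t)$, the function $\Theta_+$ is even in $u$ and $\Theta_-$ is odd.

Expand $\Theta_+=\sum_{s\ge0}\vartheta_s(u)t^{-s}$, with rational functions $\vartheta_s$. If $\vartheta_s\ne0$ for some $s<1$, take the least such $s$ and put $\psi(p)=\vartheta_s(a)$. Otherwise take $s=1$ and put
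$$\psi(p)=\vartheta_1(a)+\kappa b\,\Theta_-(a,\infty).$$
In this second case $\vartheta_0=0$, so $\Theta_-(u,\infty)=2\phi(u,\infty)\Pi_2(u,\infty)\not\equiv0$. In both cases $\psi(-p)=\psi(p)$ and $t^{s-M_2}H(p)\to\psi(p)$.

If $\psi$ vanishes on $W$, we are in the second case. Solving $\psi=0$ for $b$ then proves (i), with $y_0=0$.

Assume therefore that $\psi\not\equiv0$ on $W$. By (2.3) we have $G(p)H(p')=G(p')H(p)$ for $p,p'\in W$. In the limit this gives
$$P(a,b+v)+P(a,b-v)=\psi(a,b)\,e(v),\tag{2.4}$$
with an even polynomial $e$ that does not depend on $(a,b)$. By evenness, (2.4) holds on $W\cup(-W)$.

*Step 3: use of the multiplicity.* Let $a$ be general, and suppose that $(a,\bar y+w)$ and $(a,\bar y-w)$ are distinct points of $W\cup(-W)$. Let $\psi_1,\psi_2$ be the values of $\psi$ at these points, and put $\psi_\pm=(\psi_1\pm\psi_2)/4$. Write $P(a,\bar y+v)=F_+(v)+F_-(v)$ with $F_+$ even and $F_-$ odd. With $\partial=d/dv$, the two instances of (2.4) become
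$$\cosh(w\partial)F_+=\psi_+e,\qquad\sinh(w\partial)F_-=\psi_-e.\tag{2.5}$$
Since $P(a,\cdot)\ne0$, we have $e\neq0$ and $(\psi_+,\psi_-)\ne(0,0)$. Also $e(0)=0$ by (2.4).

Because $m\ge2$, the derivative $P_y$ vanishes at both points, so $F_+'(w)=F_-'(w)=0$. By (2.5) this means
$$\psi_+\,[\partial\tanh(w\partial)\,e](0)=0,\qquad\psi_-\,[\partial\coth(w\partial)\,e](0)=0.$$
The coefficients of $z^2,z^4,\dots$ in $z\tanh z$ and $z\coth z$ are all nonzero. Both brackets are therefore nonzero polynomials in $w$, independent of $a$. Thus $w$ lies in a fixed finite set, and any two local sheets of $W\cup(-W)$ over the $x$-axis differ by a constant.

If $W$ had two sheets, irreducibility would make it invariant under a nonzero vertical translation. It would then contain a vertical line, which is impossible. So $W$ is the graph of a rational function $h$. The curve $-W$ is the graph of $-h(-x)$, so $h(x)+h(-x)$ is constant. This proves (i).

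*Step 4: proof of (ii).* Use the branch $\xi\sim t^{1/n}$. Since $y_0\ne0$, (2.5) holds with $w=y_0$ and $\bar y=g(a)$. Solving it gives
$$P=\psi_+(x)\,e_+(y-g(x))+\psi_-(x)\,e_-(y-g(x)).$$
Here $e_+$ and $e_-$ are fixed polynomials of degrees $k$ and $k+1$, and $k=\deg e$ is even.

Suppose that $y-x^n$ has odd multiplicity in $P_0$. Then only the second term contributes to $P_0$, so $\psi_-\neq0$ and $P_0=cx^j(y-x^n)^{k+1}$. In particular $P_0(2,2)\ne0$, and $\Pi_2(u,\infty)$ is a constant.

Hence $\vartheta_0$ is a nonzero multiple of $\phi+\phi^{-1}$ at $t=\infty$. It is not zero, because $\phi(u,\infty)\to\pm1$ as $u\to\infty$. Then $\psi$ depends on $a$ alone, so $\psi_-=0$, a contradiction. ∎

### 2.3 Equations of the form $(D_y-D_x^n)^mR(D)\{f\cdot f\}=0$

In this subsection $Q=y-x^n$ with $n\ge3$ odd, and $P$ is homogeneous for the weights $(1,n)$. Thus $P=cx^i\prod_l(y-\gamma_lx^n)$. The two lemmas can also be deduced from [6, Theorems C, D, E], where the limit $p\to0$ is used as well.

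**Lemma 2.4.** *We have $n=3$, $m$ is odd and $\mu=m+1$. Moreover $n_2\le1$, and $R$ has $1+2n_2$ irreducible factors, counted with multiplicity.*

**Proof.** Put $p=(\varepsilon,\varepsilon^n)$. For $q\in W\setminus\{0\}$ we have $P(q+p)=\varepsilon^mU(\varepsilon)$ with $U(0)\ne0$. Hence
$$A(p,q)=-(-1)^m\exp\big(2\varepsilon\varphi_q+O(\varepsilon^3)\big),$$
with $\varphi_q$ regular on $W\setminus\{0\}$. For even $m$, (2.3) at $\varepsilon=0$ reads $-2=2$. So $m$ is odd. With $q,r$ general, this argument does not need homogeneity.

Divide (2.3) by $e^{\varepsilon(\varphi_q+\varphi_r)}$. The coefficient of $\varepsilon^2$ gives
$$\frac{(\partial_x+\varphi_q+\varphi_r)^2P}{P}(q+r)=\frac{(\partial_x+\varphi_q-\varphi_r)^2P}{P}(q-r),\tag{2.6}$$
where $\partial_x$ acts only on $P$.

Take $q=(1,1)$ and $r=(\lambda,\lambda^n)$. At $\lambda=1$ the right side has a pole of order at most two. If $n_2\ge2$, the left side has a pole of order four. So $n_2\le1$.

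The number of factors of $R$ is $\nu-m\ge n_2+n_3$. If $\mu=m-n_3$, this gives $n_2\ge2n_3$, so $n_3=0$ and $\mu=m$ is odd, which is false. Hence $\mu=m+1$ and $\nu-m=1+2n_2$. In particular no factor of $P$ has multiplicity above $m$.

Now suppose $n\ge5$. The polynomial $(1+\lambda)^n-1-\lambda^n$ has degree $n-1$ and simple roots at $0$ and $-1$. Let $\lambda_0$ be any other root; then $\lambda_0\ne1$. At $\lambda_0$ the point $q+r$ lies on $W$. The point $q-r$ lies on exactly one curve $y=\gamma x^n$, of some multiplicity $l$ in $P$ with $0\le l\le m$.

Put $\tau=\int_{\lambda_0}^\lambda(z^{n-1}-1)\,dz$. The identity
$$\frac d{d\lambda}\,\frac{1\pm\lambda^n}{(1\pm\lambda)^n}=\pm\frac{n(\lambda^{n-1}-1)}{(1\pm\lambda)^{n+1}}$$
shows that, if $C=y-\gamma x^n$ vanishes at $q\pm r$ for $\lambda=\lambda_0$, then $C(q\pm r)$ has the order of $\tau$ and
$$\tau\,(C_x/C)(q\pm r)\to\mp(1\pm\lambda_0^n).$$
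Multiplying (2.6) by $\tau^2$ and letting $\lambda\to\lambda_0$, we obtain
$$m(m-1)(1+\lambda_0^n)^2=l(l-1)(1-\lambda_0^n)^2.$$
The left side is nonzero and $l\le m$, so $\lambda_0^n$ is real and negative.

The numbers $(k_1,k_2,k_3)=(1,\lambda_0,-1-\lambda_0)$ are nonzero and satisfy $\sum k_i=\sum k_i^n=0$. So $k_2/k_1$, $k_3/k_2$ and $k_1/k_3$ are all roots of the same kind as $\lambda_0$. Their $n$-th powers are three negative numbers with product $1$, which is impossible. ∎

**Lemma 2.5.** *The 4SC fails on $W$.*

**Proof.** Suppose that it holds. Put $p_i=(k_i,k_i^3)$ with $k_{3,4}=k\pm\varepsilon/2$. The terms of (2.1) with $\sigma_3=\sigma_4$ are $O(\varepsilon^4)$, since $\mu\ge4$. With $v=p_3-p_4$, the other terms give
$$A_{12}\big[A_{13}A_{23}P(p_1+p_2+v)+A_{14}A_{24}P(p_1+p_2-v)\big]+A_{13}A_{24}P(p_1-p_2+v)+A_{14}A_{23}P(p_1-p_2-v)=O(\varepsilon^4).$$
Divide by $(A_{13}A_{14}A_{23}A_{24})^{1/2}$ and take the coefficient of $\varepsilon^2$. This gives (2.6) for $p_1,p_2$, with $\partial_x$ replaced by $\partial_x+3k^2\partial_y$ and $\varphi_{p_i}$ replaced by $\frac12\partial_k\log A(p_i,(k,k^3))=O(1/k)$. Letting $k\to\infty$, we find that $P_{yy}/P$ takes equal values at $p_1\pm p_2$.

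Write $P=x^MF(\zeta)$ with $\zeta=(4y/x^3-1)/3$. Then $F=\zeta^{n_2}(\zeta-1)^ms(\zeta)$, where $s(0)s(1)\ne0$ and $\deg s\le2$. The values of $\zeta$ at $p_1\pm p_2$ are $\big((k_1-k_2)/(k_1+k_2)\big)^{\pm2}$. So $h=F''/F$ satisfies
$$\zeta^3h(\zeta)=h(1/\zeta).$$
Let $\ell=\deg F\ge m$. Letting $\zeta\to\infty$ shows that $h$ has a simple pole at $0$ with residue $\ell(\ell-1)$. In particular $n_2=1$. This residue and the residues at $\zeta=1$ give
$$\frac{s'(0)}{s(0)}=m+\frac{\ell(\ell-1)}2,\qquad\frac{s'(1)}{s(1)}=-\frac{m+3}4.\tag{2.7}$$
The poles of $h$ other than $0,1$ are roots of $s$, and they are permuted by $\zeta\mapsto1/\zeta$. There are three cases.

- If there are no such poles, then $h=\ell(\ell-1)(\zeta+1)/(\zeta(\zeta-1)^2)$. At $\zeta=1$ this forces $m(m-1)=2\ell(\ell-1)$, which is false.
- If every root of $s$ is a pole, then $s'(1)/s(1)=\frac12\deg s\ge0$, contrary to (2.7).
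- Otherwise $s$ is a multiple of $(\zeta+1)(\zeta-\zeta_0)$. The second equation in (2.7) gives $\zeta_0>1$. Then $s'(0)/s(0)<1$, contrary to the first. ∎

### 2.4 Equations of the form $(D_xD_y-1)^mR(D)\{f\cdot f\}=0$

Here $Q=xy-1$. This curve is studied for all multiplicities in [5]; we give a direct argument for $m\ge2$. Put $\Phi(u)=(u-1)^2(u-3)$. For two points $(k_1,1/k_1)$ and $(k_2,1/k_2)$ of $W$, put
$$u=\frac{(k_1+k_2)^2}{k_1k_2},\qquad w=\frac{k_1-k_2}{k_1+k_2}.$$
Then $w^2=(u-4)/u$. The function $xy$ equals $u$ at their sum and $4-u$ at their difference. We denote by $\omega$ a primitive cube root of unity.

**Lemma 2.6.** *If $P$ is homogeneous for the weights $(1,-1)$, then $P$ is a constant multiple of $x^2\Phi(xy)$ or of $y^2\Phi(xy)$.*

**Proof.** Up to a constant, $P=x^iy^jF(xy)$ with $F(u)=\prod_{l=1}^\ell(u-u_l)$ and $u_l\ne0$. Then $\nu=i+j$ is even, $n_2=\operatorname{ord}_4F$, and
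$$A(q,r)=-(-1)^jw^{i+j}F(4-u)/F(u).\tag{2.8}$$
Put $n=i+\ell$ and $n'=j+\ell$. For $p=(\varepsilon,1/\varepsilon)$ and $s=(x,y)$ we have $P(p+s)=\varepsilon^{-n'}x^ne^{L(s)}$, where
$$L=i\log(1+\varepsilon/x)+j\log(1+\varepsilon y)+\sum_l\log\big(1+\varepsilon y+(1-u_l)\varepsilon/x+\varepsilon^2y/x\big).$$
The part of $L$ that is odd in $s$ is
$$L_-=\varepsilon(\gamma/x+n'y)+O(\varepsilon^3),\qquad\gamma=n-\sum_lu_l.$$
Put $\delta_\pm=L_-(q\pm r)-L_-(q)\mp L_-(r)$. Substituting in (2.3) gives
$$A(q,r)=(-w)^n\lim_{\varepsilon\to0}\frac{e^{\delta_-}+(-1)^ne^{-\delta_-}}{e^{\delta_+}+(-1)^ne^{-\delta_+}}.\tag{2.9}$$

If $n$ is even, then $A=w^n$, so $\mu=n$. Exchanging $x$ and $y$ gives $\mu=n'$. Then $2\mu=\nu+2\ell\ge\mu+2m$, contrary to $\mu\le m+1$.

If $n$ is odd and $\gamma\ne0$, then (2.9) gives
$$A=w^{n-1}\,\frac{u-3}{u-1}.$$
So $\mu=n-1$, and $\operatorname{ord}_3F=m-1$ by (2.8). Take $k_1=1$ and $k_2=\omega$. Then $u=1$, $q+r\in W$, and $A(q,r)$ has a pole. Hence (2.3) forces
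$$A(p,q)A(p,r)=A(p,q+r)\qquad(p\in W).$$
At $p=q$ these three functions have orders $\mu$, $-1$ and $1$. Thus $\mu=2$ and $3=n\ge i+2m-1$. It follows that $m=2$, $i=0$, $F=\Phi$ and $j=2$.

In the same way, $n'\ne\sum u_l$ leads to $x^2\Phi(xy)$. The remaining case, in which $n=n'=\sum u_l$ is odd, is excluded in the Appendix. ∎

**Lemma 2.7.** *Without the homogeneity assumption, $P=(\alpha x^2+\beta y^2)\Phi(xy)$.*

**Proof.** All monomials of $P$ have even weight for $(1,-1)$. Lemmas 2.1 and 2.6, applied to the weights $\pm(1,-1)$, give
$$P=(\alpha x^2+\beta y^2)\Phi(xy)+F(xy),$$
where $F=0$ unless $\alpha\beta\ne0$. Assume $\alpha\beta\ne0$. Write $F(u)=u\Phi(u)\rho(u)$ with $\rho$ rational, and put $\chi(z)=\alpha z+\beta/z$. Then $P=xy\,\Phi(xy)[\chi(x/y)+\rho(xy)]$ and
$$A=\frac{(u-4)(u-3)}{u(u-1)}\cdot\frac{\chi(k_1k_2)-\rho(4-u)}{\chi(k_1k_2)+\rho(u)}.$$

Suppose $\rho(4-u)\not\equiv-\rho(u)$. Then $A(p,q)$ has a pole along an irreducible curve $\Gamma\subset\{\chi(k_1k_2)+\rho(u)=0\}$ on which $u$ is not constant. Neither $k_i$ is constant on $\Gamma$, for otherwise changing the sign of the other would give $\rho(4-u)=-\rho(u)$.

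Since $\nu=m=2$, the limit $r\to q$ in (2.3) gives
$$c(q)\big[A(p,q)^2P(p+2q)+P(p-2q)\big]=A(p,q)\,J(p,q),$$
with $c\not\equiv0$ and $J$ regular on $W^2$. Hence $P(p+2q)=0$ on $\Gamma$, and by symmetry $P(2p+q)=0$ there.

At these two points $xy=2u+1$ and $x/y=k_1k_2z^{\pm1}$, where $z=(k_1+2k_2)/(2k_1+k_2)$ is not constant on $\Gamma$. So on $\Gamma$,
$$\chi(k_1k_2z)=\chi(k_1k_2/z)=-\rho(2u+1).$$
The first equality gives $\alpha(k_1k_2)^2=\beta$. The equation of $\Gamma$ then makes $\rho$ constant, and so $z$ is constant, a contradiction.

Thus $\rho(4-u)=-\rho(u)$, and $A$ depends on $u$ alone. If $F\neq0$, then $F(xy)$ has the same phase factor $A$, and the weight zero part of (2.2) is the 3SC for $F(xy)$. Since $(u-1)^2$ divides $F$, this contradicts Lemma 2.6. ∎

### 2.5 Arbitrary equations in two variables

**Proposition 2.8.** *In suitable linear coordinates, either $W=\{y=x^3\}$, $m$ is odd and the 4SC fails, or $W=\{xy=1\}$ and $P=(\alpha x^2+\beta y^2)\Phi(xy)$.*

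**Proof.** By Proposition 2.3, $W$ is a graph $y=y_0+g(x)$ with $g$ odd.

Suppose first that $g=O(x)$ at infinity. Replacing $y$ by $y-cx$, we may assume $g(\infty)=0$. The direction of the $x$-axis is then also a point at infinity of $W$. So $W$ is also a graph $x=x_0+\tilde g(y)$ with $\tilde g$ odd. Therefore $g$ has degree one, that is, $g=c/x$, and $x=c/(y-y_0)$ forces $y_0=0$. After a scaling, Lemma 2.7 applies.

Otherwise we may scale so that $g\sim x^n$ with $n\ge3$ odd. By Lemma 2.1, Lemma 2.4 applies to the top part $P_0$ for the weights $(1,n)$. So $n=3$, and $y-x^3$ has odd multiplicity in $P_0$. Proposition 2.3(ii) now gives $y_0=0$.

Lemma 2.4 also gives $P_0=cx^i\prod_{l=1}^\ell(y-\gamma_lx^3)$ with $i\le2$. Hence $\deg_yP=\ell$, and the coefficient of $y^\ell$ in $P$ has degree $i$. This coefficient is divisible by the $m$-th power of the denominator of $g$.

Suppose that $g$ has a finite pole. Since $g$ is odd, it must be a simple pole at $0$, and $P$ contains the monomial $x^2y^\ell$. For the weights $(-1,1)$, the top part of $Q$ is a multiple of $xy-c'$ with $c'\ne0$. By Lemmas 2.1 and 2.6, the top part of $P$ contains $x^5y^3$ or $x^3y^5$. But $x^2y^\ell$ has greater weight than any monomial of $P$ divisible by $x^3$, a contradiction.

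So $g$ is an odd cubic polynomial, and a linear change of $y$ gives $W=\{y=x^3\}$. The first paragraph of the proof of Lemma 2.4 shows that $m$ is odd. The 4SC fails by Lemmas 2.1 and 2.5. ∎

## 3 Hirota bilinear forms in any number of variables

Now let $d\ge3$. The first lemma is a case of [6, Theorem A].

**Lemma 3.1.** *The polynomial $Q$ is not homogeneous.*

**Proof.** Suppose that it is. By Lemma 2.1 we may assume that $P$ is homogeneous too, possibly with a larger $m$. The number $\mu=\deg P-2m$ is even and nonnegative.

Take an arc $c(z)$ through a general point of $W$, in a direction on which the second fundamental form does not vanish. If $\sum\lambda_i\ne0$, Taylor's formula gives
$$P\Big(\sum\lambda_ic(z_i)\Big)=C\Big(\sum\lambda_i\Big)^{\mu}\Big(\sum_{i<j}\lambda_i\lambda_jz_{ij}^2\Big)^m+O(|z|^{2m+1}),\qquad C\neq0.$$
For $p_i=\lambda_ic(z_i)$, the lowest order of the 3SC is the polynomial identity
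$$\sum_\sigma\Big[\Big(\sum\sigma_i\lambda_i\Big)\prod_{i<j}(\sigma_i\lambda_i-\sigma_j\lambda_j)\Big]^\mu\Big(\sum_{i<j}\sigma_i\sigma_j\lambda_i\lambda_jz_{ij}^2\Big)^m=0.$$
If $\mu>0$, take $\lambda=(1,1,2)$ and $z=(1,-1,0)$. The terms with $\sigma_1=\sigma_2$ vanish and the others are equal and nonzero, so the identity fails.

If $\mu=0$, the sum is a polynomial in $a_{ij}=\lambda_i\lambda_jz_{ij}^2$ with nonnegative coefficients. It contains $a_{12}^m$ for even $m$ and $a_{12}^{m-2}a_{13}a_{23}$ for odd $m$. So the identity fails for positive $a_{ij}$. ∎

**Lemma 3.2.** *Either $Q=Y-X^3$, $m$ is odd and the 4SC fails, or $P$ is of type (II).*

**Proof.** By Lemma 3.1 the projection $W\setminus\{0\}\to\mathbb P^{d-1}$ is dominant. Bertini's theorem states that the preimage of a general line under a dominant morphism from an irreducible variety to $\mathbb P^{d-1}$ is irreducible [9, Theorem 3.3.1]. Also, a general affine line meets $W$ transversally in $\deg Q$ points, none of them a zero of $R$.

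So for a general plane $E$ through $0$, the restriction $Q|_E$ is irreducible of degree $\deg Q$, and it has multiplicity $m$ in $P|_E$. Proposition 2.8 applies to $P|_E$, and $\deg Q$ is $2$ or $3$.

If $\deg Q=3$, then $Q$ has only cubic and linear terms. The cubic part is a cube on a general plane, hence it is the cube of a linear form. Thus $Q=Y-X^3$, with $X,Y$ independent by irreducibility. The multiplicity $m$ is odd, and the 4SC already fails on $W\cap E$.

If $\deg Q=2$, we may write $Q=B-1$ with a quadratic form $B$. Then $P=S\,\Phi(B)$, where $-3S$ is the quadratic part of $P$, because this holds on general planes. On these planes the two null directions of $B$ are orthogonal for $S$. By continuity, the associated bilinear forms satisfy
$$S(v,v')=0\quad\text{whenever}\quad B(v,v)=B(v',v')=0\ne B(v,v').$$
If $\operatorname{rank}B\ge3$, the null cone is irreducible and spans $\mathbb C^d$. Then $S=0$, which is impossible. So $B=XY$ and $S(\ker X,\ker Y)=0$, that is, $S=\alpha X^2+\beta Y^2$. ∎

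## 4 Soliton solutions

The next two lemmas, together with Proposition 2.8 and Lemma 3.2, complete the proof of Theorem 1.2. In this section $k_i=X(p_i)$.

### 4.1 Three-soliton solutions of the equations of type (I)

The following factorization underlies the results of [4] and [6] for the cubic.

**Lemma 4.1.** *Let $Q=Y-X^3$ and let $m$ be odd. Then $Q^mR$ satisfies the 3SC on $W$ if and only if $QR$ does.*

**Proof.** On $W^3$ we have
$$Q\Big(\sum\sigma_ip_i\Big)\prod_{i<j}Q(\sigma_ip_i-\sigma_jp_j)=-81(k_1k_2k_3)^2\prod_{i<j}(k_i^2-k_j^2)=:\Omega.$$
This does not depend on $\sigma$, so $S_3[Q^mR]=\Omega^{m-1}S_3[QR]$. ∎

**Remark 1.** By [6, Theorem D], $QR$ with $Q\nmid R$ satisfies the 3SC on $W$ exactly when $R$ is one of the following:

- a nonzero linear form on $\mathbb C^d$;
- $\alpha X+\beta(X^3+rY)$, with $\beta\ne0$ and $r^2-7r+1=0$;
- a nonzero linear combination of $X$, $X^3+2Y$, $X^2(X^3-4Y)$, $X(X^3-4Y)(X^3+2Y)$ and $(X^3-4Y)(X^6+28X^3Y+16Y^2)$.

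With this result, Theorem 1.2 becomes an explicit list. The equations (1.2) are the case in which $R$ is a multiple of $X$.

### 4.2 $N$-soliton solutions of the equations of type (II)

For all $\alpha,\beta$ the phase factor is
$$A_{ij}=\frac{b(k_i,k_j)}{b(k_i,-k_j)},\qquad b(k,l)=(k-l)^2(k^2-kl+l^2),$$
which is that of the Tzitzeica solitons (see [10]). The proof below combines the count of zeros of [2, 8] with the fusion of two momenta, as in [5].

**Lemma 4.2.** *The polynomials of type (II) satisfy the $N$SC on $W$ for every $N$.*

**Proof.** By (2.1) we must show that
$$\Sigma_N=\sum_\sigma P\Big(\sum\sigma_ip_i\Big)\prod_{i<j}b(\sigma_ik_i,\sigma_jk_j)$$
vanishes. By linearity and the symmetry $k_i\mapsto1/k_i$, we may take $P=X^2\Phi(XY)$. Then $\Sigma_N$ is a symmetric Laurent polynomial, even in each $k_i$. The exponents of $k_1$ lie between $-2$ and $4N$.

We have $\Sigma_1=\Sigma_2=0$. Let $N\ge3$ and argue by induction.

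At $k_1=k_2$ only the terms with $\sigma_1=-\sigma_2$ remain, and their sum is a multiple of $\Sigma_{N-2}=0$. By symmetry this zero is at least double.

At $k_1=\omega^{\pm1}k_2$ only the terms with $\sigma_1=\sigma_2$ remain. Here $p_1+p_2\in W$, and with $k_0=k_1+k_2$ we have
$$b(k_1,l)\,b(k_2,l)=b(k_0,l)\,(l^4+l^2k_0^2+k_0^4).$$
So the sum is a multiple of $\Sigma_{N-1}=0$.

Using all $k_j$ and both signs, we obtain $8(N-1)$ nonzero roots in $k_1$, counted with multiplicity. This exceeds $4N+2$, so $\Sigma_N=0$. ∎

**Example 1.** Consider
$$D_x^2(D_xD_t-1)^2(D_xD_t-3)\{f\cdot f\}=0,$$
with $p_i=(k_i,1/k_i)$ and $(k_1,k_2,k_3)=(1,2,3)$. Then $A_{12}=\frac1{21}$, $A_{13}=\frac7{52}$ and $A_{23}=\frac7{475}$, and (2.2) reads
$$\frac{672}{247}-\frac{1232}{513}-\frac{112}{351}+0=0.$$
For any distinct positive $k_1,\dots,k_N$ and real $\delta_i$, the function (1.1) is positive. So $2(\ln f)_x$ is a regular $N$-soliton solution.

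## 5 Conclusion

We determined all repeated nonlinear factors of a Hirota bilinear form that carry the three-soliton condition. They are the odd powers of the cubic $Y-X^3$ used by Gürses and Pekcan, and the square of $XY-1$ in one two-parameter family of order eight.

The absence of generic four-soliton solutions, conjectured in [4] for (1.2), therefore holds on every irreducible nonlinear factor of multiplicity at least three, whatever the cofactor. On every repeated nonlinear factor, the 3SC and the 4SC together imply all the $N$SC.

We have not treated simple factors, momenta on hyperplane components, or momenta taken from several components.

## Appendix: The remaining case of Lemma 2.6

Let $n=n'=\sum u_l$ be odd. Then $i=j$, and $P$ is a polynomial in $xy$. The term of order $\varepsilon$ in $L_-$ is linear, so it drops out of $\delta_\pm$. The coefficient of $\varepsilon^3$ in $L_-$ is
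$$\frac n3y^3-n\frac{y^2}x+c_1\frac y{x^2}+\frac{c_0}{x^3},$$
with some constants $c_0,c_1$. Put $\theta=n-c_0-c_1$. On $W$ this coefficient equals $(n/3-\theta)k^{-3}$, and therefore
$$\delta_+=\varepsilon^3\,\frac{(k_1+k_2)\,V(u)}{(k_1k_2)^2u^2}+O(\varepsilon^5),\qquad V(u)=\theta u^2(u-3)+c_1u+c_0.$$
Since $V(1)=n-3\theta$ and $n>0$, we have $V\ne0$. Changing the sign of $k_2$ gives $\delta_-$, and (2.9) becomes
$$A=-w^{n-3}\,V(4-u)/V(u).\tag{A.1}$$

*The roots of $V$.* For $p=(\varepsilon,1/\varepsilon)$ and $q=(1,1)$ we have $A(p,q)=e^{-2L_-(q)}$. Comparing this with (A.1) gives
$$\exp\Big(-2n\varepsilon-2\Big(\frac n3-\theta\Big)\varepsilon^3+O(\varepsilon^5)\Big)=-(-1)^{\deg V}\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^{n-3}\prod_{V(a)=0}\frac{1-(2-a)\varepsilon+\varepsilon^2}{1+(2-a)\varepsilon+\varepsilon^2},$$
where the roots $a$ are counted with multiplicity. Hence $\deg V$ is odd, and
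$$\sum(2-a)=3,\qquad3\theta=12-\sum(2-a)^3.$$
If $\deg V=1$, then $\theta=0$ and $a=-1$, which contradicts the last equation. So $V$ has three roots with sum $3$, and $V(1)=n-3\theta$ becomes
$$3n=\Big(12-\sum(2-a)^3\Big)\Big(3+\prod(1-a)\Big).\tag{A.2}$$

*A count of the roots of $F$.* Let $o_a=\operatorname{ord}_aV$. Let $K$ be the number of finite poles of $A$ in $u$ outside $\{0,1,3,4\}$, counted with multiplicity. From (2.8) and (A.1),
$$\mu=2i-2n_2=n-3+2o_0-2o_4,\qquad\operatorname{ord}_3F=m-o_1+o_3.$$
Each of the $K$ poles is a root of $F$, so $n-i=\deg F\ge m+\operatorname{ord}_3F+n_2+K$. Substituting, we obtain
$$\Big(2m-\frac\mu2\Big)+2n_2+K+o_3+2o_0\le3+o_1+2o_4.\tag{A.3}$$
The first bracket is at least $3$, because $m\ge2$, $\mu$ is even and $\mu\le m+1$.

*The possible triples of roots of $V$.*

1. For $(4,4,-5)$, $(4,1,-2)$ and $(4,3,-4)$, equation (A.2) gives $n<0$.
2. For any other triple containing $4$, we have $o_4=1$ and $o_1=o_3=0$. So $A$ is finite and nonzero at $u=1$. Equation (2.2) at $(k_1,k_2,k_3)=(1,\omega,\omega^2)$ then gives $F(4)=0$, that is, $n_2\ge1$. The other two roots have sum $-1$, so $K\ge1$. Now (A.3) gives $6\le5$.
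3. For $(1,1,1)$, equation (A.2) gives $n=9$. So $\mu=6$ and $m\ge5$, and (A.3) gives $7\le6$.
4. For any other triple containing $1$ but not $4$, we have $o_1=1$. The other two roots have sum $2$, so they are $\{0,2\}$, or $\{3,-1\}$, or two poles counted in $K$. In each case $K+o_3+2o_0\ge2$, and (A.3) gives $5\le4$.
5. If neither $1$ nor $4$ is a root, (A.3) gives $K=o_3=o_0=0$. The roots are then symmetric about $2$, so their sum is $6$ instead of $3$.

All cases are impossible. ∎
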